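\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Elementary Proofs of Six Kanade--Russell Identities]
{Elementary Proofs of Six Kanade--Russell Mod 12 Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The last six of the Kanade--Russell conjectures of modulus 12, labeled
$I_{5a}$, $I_{6a}$, 7, 7a, 8 and 8a, were recently proved by Wang using
creative telescoping, residue calculus, quadratic and cubic summations, and
machine verification of theta function identities. We give short proofs of all
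six that can be checked by hand. Each sum is the image of an infinite product
under the linear functional $z^n\mapsto q^{n(n-1)/2}$, which does not
distinguish $f(qz)$ from $zf(z)$. With this rule we deduce the four quadruple
sum identities from two parameterized product formulas, each proved by a
first-order recurrence, and the two triple sum identities from a single
$2\times2$ system. The only results quoted are Euler's identities, the Jacobi
triple product and the Bailey--Daum sum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The Rogers--Ramanujan identities
\begin{equation*}
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}
\end{equation*}
are the model for a large family of results in which a sum counting partitions
with difference conditions equals a product counting partitions with congruence
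conditions. In this paper $0<|q|<1$, and for $n\in\{0,1,2,\dots,\infty\}$ we
write
\[
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad
(a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n .
\]

Computer searches by Kanade and Russell \cite{KR15,KR19,Russell} produced many
conjectures of this kind, with moduli 9 and 12. Proofs of those of modulus 9
have lately been given by Xia \cite{Xia} and, in the three symmetric cases, by
Mizuno \cite{Mizuno}. There are seventeen of modulus 12 in \cite{KR19}.
Bringmann, Jennings-Shaffer and Mahlburg \cite{BJSM} proved seven of them,
Rosengren \cite{Rosengren} proved four more, and Wang \cite{Wang} completed the
list with the two theorems below. Our aim is to give a simpler proof of both.

\begin{theorem}[Identities $I_{5a}$ and $I_{6a}$]\label{thm-triple}
With $N=i+2j+3k$, we have
\begin{align}
\sum_{i,j,k\ge0}\frac{(1+q^{2N+2}-q^{3N+5})\,q^{\binom N2+i+j^2+2j+2k}}
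{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k}
&=\frac1{(q^2;q^3)_\infty(q,q^6,q^9;q^{12})_\infty},\tag{$I_{5a}$}\label{I5a}\\
\sum_{i,j,k\ge0}\frac{(1+q+q^{2j+3k+2})\,q^{\binom N2+3i+j^2+4j+7k}}
{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k}
&=\frac1{(q;q^3)_\infty(q^5,q^6,q^9;q^{12})_\infty}.\tag{$I_{6a}$}\label{I6a}
\end{align}
\end{theorem}

The other four identities concern the series
\[
F(u,v,w,t):=\sum_{i,j,k,\ell\ge0}
\frac{(-1)^\ell u^iv^jw^kt^\ell q^{\binom{i+2j+3k+4\ell}2+2\ell^2-2\ell}}
{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k(q^4;q^4)_\ell}.
\]

\begin{theorem}[Identities 7, 7a, 8 and 8a]\label{thm-quad}
We have
\begin{align}
F(q,q^3,q^6,q^8)&=\frac1{(q,q^3,q^4,q^6,q^8,q^9,q^{11};q^{12})_\infty},
\tag{KR7}\label{KR7}\\
F(q^3,q^5,q^6,q^{12})&=\frac1{(q^3,q^4,q^5,q^6,q^7,q^8,q^9;q^{12})_\infty},
\tag{KR7a}\label{KR7a}\\
F(q^2,q^3,q^5,q^8)&=\frac1{(q^2,q^3,q^4,q^5,q^8,q^9,q^{11};q^{12})_\infty},
\tag{KR8}\label{KR8}
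\end{align}
and
\begin{align}
&F(q^2,q^3,q^4,q^8)+qF(q^3,q^5,q^7,q^{12})+q^3F(q^4,q^7,q^{10},q^{16})\notag\\
&\qquad-q^7F(q^5,q^9,q^{13},q^{20})
=\frac1{(q,q^3,q^4,q^7,q^8,q^9,q^{10};q^{12})_\infty}.\tag{KR8a}\label{KR8a}
\end{align}
\end{theorem}

Through the generating functions found in \cite{KR19}, these statements are
equivalent to the six partition identities tabulated in \cite[Table 1]{Wang}.

The proofs in \cite{Wang} are the only earlier ones that we know. There,
Theorem \ref{thm-triple} comes from two second-order recurrences whose
telescoping certificates are checked in Maple. For Theorem \ref{thm-quad}, each
left side is written as a contour integral, following \cite{Rosengren}, and
expanded into five series of residues. These are summed with the help of four
known quadratic and cubic formulas and six new cubic identities. The resulting
products are then recombined by dissections and by theta function identities,
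most of them verified by computer.

We keep the integrand but never take residues. Instead we insert parameters and
derive recurrences for the whole integral, regarded as a linear functional
$\cL$ on power series. For example, Theorem \ref{thm-cubic} says that, for
every $w\in\mathbb C$,
\begin{equation}\label{intro-cubic}
\sum_{i,j,k,\ell\ge0}
\frac{q^{\binom{i+2j+2k+3\ell}2+\binom i2+2i+3j+k^2-2k}\,w^{k+\ell}}
{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k(q^3;q^3)_\ell}
=\frac{(-w;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{equation}
The cases $w=q^5$ and $w=q$ give \eqref{KR8} and \eqref{KR8a}. The case $w=q^3$
evaluates the left side of \eqref{KR7} minus $q$ times that of \eqref{KR7a},
and a three-parameter companion, Theorem \ref{thm-quadratic}, evaluates the
same combination with a plus sign. Each of the two recurrences involved rests
on a pair of short polynomial identities.

Several ideas are taken from earlier work. The functional $\cL$ is the constant
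term used in \cite{Rosengren,Wang23,Wang}; it also expresses the addition of a
staircase in \cite{KR19}, and it is the $q$-Borel transform evaluated at $1$.
Proving a recurrence by telescoping inside an integral is in the spirit of Wilf
and Zeilberger \cite{WZ}. The case $c=0$ of Theorem \ref{thm-quadratic} is an
integral of Rosengren \cite[Section 5]{Rosengren}. The products in Theorems
\ref{thm-quadratic} and \ref{thm-cubic} were found by working backwards from
summations that Wang applies to his residues: Rahman's quadratic formula
\cite[(1.8)]{Rahman} for the first, and the cubic formulas of Chern
\cite[Theorem 1.2]{Chern} and of Chu and Wang, quoted in
\cite[Section 2]{Wang}, for the second. None of these summations is used in our
proofs. For the triple sums, the choice of parameter and the plan of reaching a
${}_2\phi_1$ series in base $q^6$ that the Bailey--Daum formula can sum come
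from \cite{BJSM,Wang}. What changes here is that one first-order system,
obtained by hand, serves for both identities.

Section \ref{sec-pre} introduces $\cL$, and Section \ref{sec-triple} proves
Theorem \ref{thm-triple}. The two parameterized identities are established in
Section \ref{sec-param} and applied to Theorem \ref{thm-quad} in Section
\ref{sec-quad}.

\section{Preliminaries}\label{sec-pre}

We quote three classical results from \cite[Appendix II]{GR}. They are Euler's
identities
\begin{equation}\label{Euler}
\sum_{n\ge0}\frac{x^n}{(q;q)_n}=\frac1{(x;q)_\infty}\quad(|x|<1),\qquad
\sum_{n\ge0}\frac{q^{\binom n2}x^n}{(q;q)_n}=(-x;q)_\infty,
\end{equation}
the Jacobi triple product
\begin{equation}\label{Jacobi}
\sum_{n\in\mathbb Z}p^{\binom n2}x^n=(p,-x,-p/x;p)_\infty
\qquad(0<|p|<1,\ x\ne0),
\end{equation}
and the Bailey--Daum sum, valid for $|p|<\min(1,|b|)$,
\begin{equation}\label{BD}
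(-p/b;p)_\infty\sum_{n\ge0}\frac{(a,b;p)_n}{(ap/b,p;p)_n}\Bigl(-\frac pb\Bigr)^n
=\frac{(-p;p)_\infty(ap,ap^2/b^2;p^2)_\infty}{(ap/b;p)_\infty}.
\end{equation}
Products are simplified with $(x,-x;q)_\infty=(x^2;q^2)_\infty$ and
$(-q;q)_\infty=1/(q;q^2)_\infty$.

For a function $f(z)=\sum_{n\ge0}f_nz^n$ holomorphic near $z=0$, put
\[
\cL[f]:=\sum_{n\ge0}f_nq^{\binom n2},
\]
and write $f\sim g$ when $\cL[f]=\cL[g]$. For any $\rho>0$ we have
$|q|^{\binom n2}=O((\rho/2)^n)$, so the series converges absolutely by Cauchy's
estimates. The same bound has two further consequences. First, $\cL$ may be
applied term by term to a product of the series \eqref{Euler}. Second, each
product considered below is jointly holomorphic in $z$ and its parameters when
the parameters are bounded and $|z|$ is small, so its image under $\cL$ is an
entire function of the parameters.

\begin{lemma}\label{lem-shift}
For every integer $k\ge0$,
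\begin{equation}\label{shift}
f(q^kz)\sim q^{-\binom k2}z^kf(z).
\end{equation}
In particular, $f(qz)\sim zf(z)$.
\end{lemma}

\begin{proof}
Use $\binom{n+k}2=\binom n2+nk+\binom k2$.
\end{proof}

Most of our functions are of the forms
\begin{align*}
P(\alpha,\beta,\gamma,w)&:=
\frac{(-\alpha z;q)_\infty(-\beta z^2;q^2)_\infty}
{(\gamma z^2;q^2)_\infty(wz^3;q^3)_\infty},&
Q(u,\beta,w)&:=\frac{(-\beta z^2;q^2)_\infty}{(uz;q)_\infty(wz^3;q^3)_\infty},
\end{align*}
where the variable $z$ is suppressed. Replacing $z$ by $qz$ turns them into
$P(q\alpha,q^2\beta,q^2\gamma,q^3w)$ and $Q(qu,q^2\beta,q^3w)$. By
\eqref{Euler},
\begin{align}
\sum_{i,j,k\ge0}\frac{q^{\binom{i+2j+3k}2+j^2}u^iv^jw^k}
{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k}&=\cL[Q(u,qv,w)],\label{G-L}\\
F(u,v,w,t)&=\cL\left[\frac{(tz^4;q^4)_\infty}
{(uz;q)_\infty(vz^2;q^2)_\infty(wz^3;q^3)_\infty}\right],\label{F-L}
\end{align}
and
\begin{equation}\label{base}
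\cL[1/(qz;q)_\infty]=(-q;q)_\infty.
\end{equation}
Since $(u^4z^4;q^4)_\infty=(uz,-uz;q)_\infty(-u^2z^2;q^2)_\infty$, a special
case of \eqref{F-L} is
\begin{equation}\label{F-P}
F(u,v,w,u^4)=\cL[P(u,u^2,v,w)].
\end{equation}

\section{Proofs of the triple sum identities}\label{sec-triple}

In this section $p=q^6$. We treat two cases at once, with the following data:
\[
\begin{array}{lllll}
\text{Case A:}\quad&\kappa=1,&y(z)=z,&a=q,&w=-t;\\[2pt]
\text{Case B:}&\kappa=q^{-1},\quad&y(z)=z(1+q-q^2z),\quad&a=q^3,\quad&w=-q^3t.
\end{array}
\]
In each case define entire functions of $t$ by
\[
X(t):=\cL[Q(q,\kappa w,w)],\qquad Y(t):=\cL[y(z)\,Q(q,\kappa w,w)].
\]

\begin{lemma}\label{lem-system}
In both cases,
\begin{equation}\label{system}
\begin{split}
X(t)&=(1-at)X(pt)+aq(1-q)t\,Y(pt),\\
Y(t)&=(1-a)X(pt)+aq(1-qt)Y(pt).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $r,s,T,r_0,r_1$ are polynomials in $z$ with
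\begin{equation}\label{cert}
\begin{split}
T(z)&=(q-z)(1-z)r(z)+qzs(z),\\
z^2r_0(z/q^2)&=T(z)-(q-z)s(qz),\\
r_1(z/q^2)&=\kappa T(z)+z(q-z)s(qz).
\end{split}
\end{equation}
Put $B(z)=Q(q^{-1},q^2\kappa w,w)$ and $V(z)=s(z)Q(q^{-1},\kappa w,w)$. Then
\begin{align*}
q\,r(z)Q(q,\kappa w,w)+qzV(z)&=(1+\kappa wz^2)T(z)B(z),\\
qV(qz)&=(q-z)(1-wz^3)s(qz)B(z).
\end{align*}
By \eqref{cert}, the difference of the right sides is
$z^2(r_0+wr_1)(z/q^2)\,B(z)$. Apply \eqref{shift} to $V$ with $k=1$ and to this
difference with $k=2$. As $B(q^2z)=Q(q,\kappa pw,pw)$, the result is
\begin{equation}\label{transfer}
r(z)\,Q(q,\kappa w,w)\sim\bigl(r_0(z)+wr_1(z)\bigr)\,Q(q,\kappa pw,pw).
\end{equation}
The table lists four solutions of \eqref{cert}. In checking the last two rows,
note that $y(z/q^2)=q^{-2}z(1+q-z)$ in Case B.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
\toprule
Case&$r$&$s$&$T$&$r_0$&$r_1$\\
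\midrule
A&$1$&$1$&$q-z+z^2$&$1$&$q-q^2(1-q)y$\\
A&$y$&$z/q$&$z(q-qz+z^2)$&$1-q+q^2y$&$q^3y$\\
B&$1$&$1$&$q-z+z^2$&$1$&$1-q(1-q)y$\\
B&$y$&$z(1+q-z)/q$&$T^*$&$1-q^3+q^4y$&$q^2y$\\
\bottomrule
\end{tabular}
\end{center}
Here $T^*=qz\bigl(1+q-(1+q+q^2)(z-z^2)-qz^3\bigr)$. Substituting these rows in
\eqref{transfer}, with $w=-t$ in Case A and $w=-q^3t$ in Case B, gives
\eqref{system}.
\end{proof}

\begin{lemma}\label{lem-solve}
In both cases, for $|t|<1$ we have $X(t)=(t;p)_\infty\sum_{n\ge0}x_nt^n$ and
$Y(t)=(t;p)_\infty\sum_{n\ge0}y_nt^n$, where
\begin{equation}\label{xy}
x_n=(-q;q)_\infty\frac{(a,aq^2;p)_n}{(aq,p;p)_n},\qquad
y_n=\frac{1-ap^n}{1-aqp^n}\,x_n .
\end{equation}
\end{lemma}

\begin{proof}
Such expansions exist because $(t;p)_\infty$ has no zero in $|t|<1$, and
$x_0=(-q;q)_\infty$ by \eqref{base}. Divide \eqref{system} by $(pt;p)_\infty$
and compare coefficients. With $x_{-1}=y_{-1}=0$, we get
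\begin{align}
(1-p^n)x_n&=(1-ap^{n-1})x_{n-1}+aq(1-q)p^{n-1}y_{n-1},\label{rec-x}\\
(1-aqp^n)y_n&=(1-a)p^nx_n+(1-aq^2p^{n-1})y_{n-1}.\label{rec-y}
\end{align}
The second formula in \eqref{xy} holds for $n=0$ by \eqref{rec-y}. If it holds
for $n-1$, then \eqref{rec-x} becomes
\begin{equation}\label{step}
(1-p^n)x_n=(1-aq^2p^{n-1})y_{n-1},
\end{equation}
and \eqref{rec-y} then gives the formula for $n$. It therefore holds for all
$n$, and together with \eqref{step} it yields the first formula.
\end{proof}

\subsection{Proof of the $I_{5a}$ identity}
Let $S_1$ be the left side of \eqref{I5a} and let $g(z)=Q(q,q^3,q^2)$. By
\eqref{G-L} and \eqref{shift},
\[
S_1=\cL\bigl[g(z)+q^2g(q^2z)-q^5g(q^3z)\bigr]
=\cL\bigl[(1-q^2z^3)g(z)+q^2zg(qz)\bigr].
\]
Now $(1-q^2z^3)g(z)=(1+q^3z^2)Q(q,q^5,q^5)$ and $g(qz)=(1-qz)Q(q,q^5,q^5)$.
Hence
\[
S_1=\cL\bigl[(1+q^2z)Q(q,q^5,q^5)\bigr],
\]
which is the value of $X(t)-q^{-3}tY(t)$ at $t=-q^5$ in Case A. From
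\eqref{step} and \eqref{xy},
\[
x_n-q^{-3}y_{n-1}=\frac{1-q^{-3}}{1-q^{-3}p^n}\,x_n
=(-q;q)_\infty\frac{(q^{-3},q;p)_n}{(q^2,p;p)_n}.
\]
Thus \eqref{BD}, with $(a,b)=(q^{-3},q)$, gives
\[
S_1=\frac{(-q;q)_\infty(-q^6;q^6)_\infty(q^3,q^7;q^{12})_\infty}{(q^2;q^6)_\infty}
=\frac1{(q,q^2,q^5,q^6,q^8,q^9,q^{11};q^{12})_\infty},
\]
the right side of \eqref{I5a}.\qed

\subsection{Proof of the $I_{6a}$ identity}
Let $S_2$ be the left side of \eqref{I6a}. By \eqref{G-L} and \eqref{shift},
\begin{align*}
S_2&=\cL\bigl[(1+q)Q(q^3,q^5,q^7)+q^2Q(q^3,q^7,q^{10})\bigr]\\
&=\cL\bigl[(1+q)zQ(q^2,q^3,q^4)+qz^2Q(q,q^3,q^4)\bigr]
=\cL\bigl[z(1+q-q^2z)Q(q,q^3,q^4)\bigr].
\end{align*}
This is $Y(-q)$ in Case B, where
\[
y_n=(-q;q)_\infty\frac{1-q^3}{1-q^4}\cdot\frac{(q^9,q^5;p)_n}{(q^{10},p;p)_n}.
\]
Thus \eqref{BD}, with $(a,b)=(q^9,q^5)$, gives
\[
S_2=\frac{(-q;q)_\infty(-q^6;q^6)_\infty(q^3,q^{11};q^{12})_\infty}{(q^4;q^6)_\infty}
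=\frac1{(q,q^4,q^5,q^6,q^7,q^9,q^{10};q^{12})_\infty},
\]
the right side of \eqref{I6a}.\qed

\section{Two parameterized identities}\label{sec-param}

\begin{theorem}\label{thm-quadratic}
For $a,b,c\in\mathbb C$, let
\[
W(a,b,c):=\Bigl(1+\frac{abcz^3}{q^2}\Bigr)
\frac{(-az,-bz,-cz;q)_\infty(-abcz^2/q;q^2)_\infty}
{(qz;q)_\infty(abz^2/q,\,acz^2/q,\,bcz^2/q;q^2)_\infty}.
\]
Then $\cL[W(a,b,c)]=(-q;q)_\infty(-a,-b,-c;q^2)_\infty$.
\end{theorem}

\begin{proof}
Write $e=abc$ and set
\begin{align*}
U(z)&=\frac{(-az,-bz,-cqz;q)_\infty(-ez^2/q;q^2)_\infty}
{(qz;q)_\infty(abz^2/q,\,acqz^2,\,bcqz^2;q^2)_\infty},\\
V(z)&=\frac{(-az/q,-bz/q,-cqz;q)_\infty(-ez^2/q;q^2)_\infty}
{(qz;q)_\infty(abz^2/q,\,acz^2/q,\,bcz^2/q;q^2)_\infty}.
\end{align*}
Then
\[
W(a,b,c)-czV(z)=U(z)=(1+c)W(a,b,cq^2)-cV(qz).
\]
Indeed, once common factors are removed, these two equalities read
\begin{align*}
(1+ez^3/q^2)(1+cz)-cz(1+az/q)(1+bz/q)&=(1-acz^2/q)(1-bcz^2/q),\\
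(1+c)(1+ez^3)-c(1-qz)(1-abz^2/q)&=(1+cqz)(1+ez^2/q).
\end{align*}
Since $zV(z)\sim V(qz)$, we obtain $W(a,b,c)\sim(1+c)W(a,b,cq^2)$. Iterating
and passing to the limit gives
$\cL[W(a,b,c)]=(-c;q^2)_\infty\cL[W(a,b,0)]$. By symmetry we can remove $a$ and
$b$ in the same way, and $\cL[W(0,0,0)]=(-q;q)_\infty$ by \eqref{base}.
\end{proof}

\begin{corollary}\label{cor-special}
We have
\begin{align}
\cL[(1+qz)^2P(q^2,q^4,q^3,q^3)]&=(-q;q^2)_\infty^2(-q^6;q^6)_\infty,\label{plus}\\
\cL[P(q^2,-q^2,q^3,-q^3)]&=1/(q^2,q^4;q^6)_\infty.\label{minus}
\end{align}
\end{corollary}

\begin{proof}
Let $\omega=e^{2\pi i/3}$ and $\eps=\pm1$. From
$(x,\omega x,\omega^2x;q)_\infty=(x^3;q^3)_\infty$ we find
\begin{align*}
W(\eps q,\eps\omega q^2,\eps\omega^2q^2)
&=(1+\eps qz)\frac{(-\eps q^3z^3;q^3)_\infty(q^2z^2,-\eps q^4z^2;q^2)_\infty}
{(qz;q)_\infty(q^6z^6;q^6)_\infty(q^3z^2;q^2)_\infty}\\
&=(1+\eps qz)(1+qz)P(q^2,\eps q^4,q^3,\eps q^3).
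\end{align*}
This is the function in \eqref{plus} if $\eps=1$, and the one in \eqref{minus}
if $\eps=-1$. By Theorem \ref{thm-quadratic}, its image under $\cL$ is
\[
\frac{(-q;q)_\infty(-\eps q;q^2)_\infty(-\eps q^6;q^6)_\infty}
{(-\eps q^2;q^2)_\infty},
\]
which reduces to the stated products.
\end{proof}

\begin{theorem}\label{thm-cubic}
For $w\in\mathbb C$,
\[
\Phi(w):=\cL[P(q^2,w/q,q^3,w)]=\frac{(-w;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\]
\end{theorem}

\begin{proof}
Put $B=P(q^2,qw,q^{-1},w)$ and $V(z)=(1+z/q)P(q,w/q,q^{-1},w)$. Then
\begin{align*}
P(q^2,w/q,q^3,w)&=(1+wz^2/q)(1-z^2/q)(1-qz^2)B,\\
V(z)&=(1+wz^2/q)(1+z/q)(1+qz)B,\\
V(qz)&=(1+z)(1-z^2/q)(1-wz^3)B,\\
P(q^2,q^5w,q^3,q^6w)&\sim q^{-1}z^2P(1,qw,q^{-1},w)=q^{-1}z^2(1+z)(1+qz)B,
\end{align*}
where the last line uses \eqref{shift} with $k=2$. The identities
\begin{align*}
(1-z^2/q)(1-qz^2)+z(1+z/q)(1+qz)&=(1+z)(1+z^3),\\
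(1+w)q^{-1}z^2(1+qz)+(1-z^2/q)(1-wz^3)&=(1+wz^2/q)(1+z^3)
\end{align*}
show that $\cL[(1+wz^2/q)(1+z)(1+z^3)B]$ equals both
\[
\Phi(w)+\cL[zV(z)]\qquad\text{and}\qquad(1+w)\Phi(q^6w)+\cL[V(qz)].
\]
Hence $\Phi(w)=(1+w)\Phi(q^6w)$, and by iteration
$\Phi(w)=(-w;q^6)_\infty\Phi(0)$. Finally, \eqref{minus} says that
$\Phi(-q^3)=1/(q^2,q^4;q^6)_\infty$, so $\Phi(0)=1/(q^2,q^3,q^4;q^6)_\infty$.
\end{proof}

\begin{rem}
Expanding by \eqref{Euler} turns Theorem \ref{thm-cubic} into
\eqref{intro-cubic}. The case $w=0$ is one of Bressoud's identities of modulus
6 \cite{Bressoud}. When $w=-q^4$ the two factors in $z^2$ cancel, leaving
\[
\sum_{m,n\ge0}\frac{(-1)^nq^{\binom{m+3n}2+\binom m2+2m+4n}}{(q;q)_m(q^3;q^3)_n}
=\frac1{(q^2,q^3;q^6)_\infty}.
\]
This is the conjecture of Andrews and Uncu \cite{AU}, previously proved by
Chern \cite{Chern} and by Wang \cite{Wang23}.
\end{rem}

\section{Proofs of the quadruple sum identities}\label{sec-quad}

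\subsection{Proof of \eqref{KR7} and \eqref{KR7a}}
Denote the two left sides by $F_7$ and $F_{7a}$, and let
$B(z)=P(q^2,q^4,q^3,q^3)$. By \eqref{F-L}, \eqref{F-P} and \eqref{shift},
\[
F_7=\cL\Bigl[\frac{P(q^2,q^4,q^3,q^6)}{1-qz}\Bigr]=\cL[(1+qz+q^2z^2)B(z)],\qquad
F_{7a}=\cL[B(qz)]=\cL[zB(z)].
\]
Since $(1+q^2z^2)B(z)=P(q^2,q^2,q^3,q^3)$, equation \eqref{plus} and Theorem
\ref{thm-cubic} give
\begin{equation}\label{pm}
\begin{split}
F_7+qF_{7a}&=(-q;q^2)_\infty^2(-q^6;q^6)_\infty,\\
F_7-qF_{7a}&=\Phi(q^3)=\frac{(-q^3;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{split}
\end{equation}
It remains to see that the two products satisfy the same equations. With
$D=(q;q^2)_\infty(q^4;q^4)_\infty(q^6;q^{12})_\infty$, the right sides of
\eqref{KR7} and \eqref{KR7a} are
\[
R_7=(q^5,q^7,q^{12};q^{12})_\infty/D,\qquad
R_{7a}=(q,q^{11},q^{12};q^{12})_\infty/D.
\]
Take $p=-q^3$ and $x=\eps q$ in \eqref{Jacobi}, where $\eps=\pm1$. The terms
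with $n=2m$ and with $n=2m+1$ contribute, again by \eqref{Jacobi},
\[
\sum_{m\in\mathbb Z}(-1)^mq^{6m^2-m}=DR_7\qquad\text{and}\qquad
\eps q\sum_{m\in\mathbb Z}(-1)^mq^{6m^2+5m}=\eps qDR_{7a}.
\]
Therefore
\[
R_7+\eps qR_{7a}=(-\eps q,\eps q^2,-q^3,\eps q^4,-\eps q^5,q^6;q^6)_\infty/D.
\]
For $\eps=1$ the numerator is $(-q;q^2)_\infty(q^2;q^2)_\infty$, and the
quotient is the first product in \eqref{pm}. For $\eps=-1$ the quotient is the
second product, because
\[
(q,q^5;q^6)_\infty=\frac{(q;q^2)_\infty}{(q^3;q^6)_\infty},\qquad
(-q^2,-q^4,q^6;q^6)_\infty
=\frac{(q^4;q^4)_\infty(q^6;q^{12})_\infty}{(q^2,q^4;q^6)_\infty}.
\]
Hence $F_7=R_7$ and $F_{7a}=R_{7a}$.\qed

\subsection{Proof of \eqref{KR8}}
By \eqref{F-P} and Theorem \ref{thm-cubic},
\[
F(q^2,q^3,q^5,q^8)=\Phi(q^5)
=\frac{(q^{10};q^{12})_\infty}{(q^2,q^3,q^4,q^5;q^6)_\infty},
\]
which is the right side of \eqref{KR8}.\qed

\subsection{Proof of \eqref{KR8a}}
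Let $f(z)=P(q^2,q^4,q^3,q^4)$ and $g(z)=P(q,q^4,q,q^4)$. By \eqref{F-P} and
\eqref{shift}, the left side of \eqref{KR8a} is
\[
\cL\bigl[f(z)+qf(qz)+q^3f(q^2z)-q^7f(q^3z)\bigr]
=\cL\bigl[(1+qz+q^2z^2-q^4z^3)f(z)\bigr].
\]
We split the last function into two parts:
\begin{align*}
(1-q^4z^3)f(z)&=P(q^2,q^4,q^3,q^7)\sim zP(q,q^2,q,q^4)=z(1+q^2z^2)g(z),\\
qz(1+qz)f(z)&=qzP(q,q^4,q^3,q^4)=qz(1-qz^2)g(z).
\end{align*}
The right sides add up to $(1+q)zg(z)$, and
$zg(z)\sim g(qz)=P(q^2,q^6,q^3,q^7)$. By Theorem \ref{thm-cubic}, the left side
of \eqref{KR8a} is therefore
\[
(1+q)\Phi(q^7)=\Phi(q)=\frac{(q^2;q^{12})_\infty}{(q,q^2,q^3,q^4;q^6)_\infty},
\]
which is its right side. This completes the proof of Theorem
\ref{thm-quad}.\qed

\end{document}
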